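\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tth}{\tilde\theta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A pointwise proof of critical Strichartz estimates]
{A pointwise proof of the critical weak-type inhomogeneous Strichartz estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the abstract weak-type inhomogeneous Strichartz
estimates of Bez, Cunanan and Lee, in their full range. At each fixed time, we
bound a power of the norm of the Duhamel term by a scalar fractional integral.
The weak-type estimate then follows from Fubini's theorem. The proof starts from
the definition of the spaces and quotes no Strichartz estimate and no theorem
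on interpolation of operators.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a Hilbert space and $(B_0,B_1)$ a compatible couple of Banach
spaces, with norms $\|\cdot\|_0$ and $\|\cdot\|_1$. For $0<\alpha<1$ let
$B_\alpha=(B_0,B_1)_{\alpha,2}$, with norm given by
\[
\|f\|_\alpha^2=\int_0^\infty\bigl(\tau^{-\alpha}K(\tau,f)\bigr)^2\,\frac{d\tau}{\tau},
\qquad
K(\tau,f)=\inf_{f=x+y}\bigl(\|x\|_0+\tau\|y\|_1\bigr).
\]
For $\alpha=0,1$, the symbol $B_\alpha$ denotes the given space. Put
$D=B_0\cap B_1$.

Let $U(t):H\to B_0^*$ for $t\in\R$, and write $V_t=U^*(t):B_0\to H$. We assume
throughout the energy estimate and the dispersive estimate of order $\sigma>0$.
In terms of $V_t$ they read
\begin{align}
\|V_tf\|_H&\lesssim\|f\|_0 &&(f\in B_0),\tag{E}\label{E}\\
|\ip{V_sf}{V_tg}|&\lesssim|t-s|^{-\sigma}\|f\|_1\|g\|_1
&&(f,g\in D,\ s\ne t).\tag{D}\label{D}
\end{align}
The Duhamel operator is $TF(t)=\int_{s<t}U(t)U^*(s)F(s)\,ds$.

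\begin{theorem}[Bez--Cunanan--Lee {\cite[Theorem 1.1]{BCL}}]\label{main}
Suppose that
\begin{equation}\label{range}
0\le\theta\le\tth\le1,\qquad
\sigma(\tth-\theta)\le1-\theta,\qquad
(\sigma,\tth)\ne(1,1),
\end{equation}
and define $q$ and $r$ by
\begin{equation}\label{qr}
\frac1q=\sigma\theta,\qquad \frac1r=1-\frac\sigma2(\tth-\theta).
\end{equation}
If $r<q$, then
$\|TF\|_{L^{q,\infty}(\R;B_\theta^*)}\lesssim\|F\|_{L^r(\R;B_{\tth})}$.
\end{theorem}

Our $r$ is the $\tilde q'$ of \cite{BCL}, and \eqref{range} is equivalent to
the three cases listed there, where $\theta\le\tth$ is also assumed. Indeed, the
middle inequality in \eqref{range} is automatic for $\sigma\le1$. For
$\sigma>1$ it is the condition $\frac{\sigma-1}{\sigma}(1-\theta)\le1-\tth$, and
the condition with $\theta,\tth$ exchanged follows from $\theta\le\tth$.

\subsection*{Conventions}
As is implicit in the statement, $s\mapsto V_sf$ is strongly measurable, and $D$
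is dense in $B_0$ and $B_1$, so that their duals are compatible. (It is always
dense in $B_\alpha$ for $0<\alpha<1$ \cite[Theorem 3.4.2]{BL}.) We call
$F:\R\to D$ \emph{simple} if it is measurable, takes finitely many values and
vanishes off a set of finite measure. Since $1\le r\le2$, simple functions are
dense in $L^r(\R;B_{\tth})$, and it suffices to consider them. For such $F$,
\begin{equation}\label{dualnorm}
\|TF(t)\|_{B_\theta^*}
=\sup_{g\in D,\ \|g\|_\theta\le1}\Bigl|\int_{s<t}\ip{V_sF(s)}{V_tg}\,ds\Bigr|.
\end{equation}
We read $L^{\infty,\infty}$ as $L^\infty$. Implicit constants depend only on the
exponents and on the constants in \eqref{E} and \eqref{D}.

\subsection*{Previous results}
Keel and Tao \cite{KT} proved the Strichartz estimates for admissible exponents,
including the endpoint. Their homogeneous estimate is essentially the case
$\theta=0$ of Theorem~\ref{main}. Hadama \cite{Ha}, using a near--far
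decomposition from Hadama--Toyoshima \cite{HT}, recently gave a short proof of
the endpoint for the couple $(L^2,L^1)$. Foschi \cite{Fo} and Vilela \cite{Vi}
proved strong-type inhomogeneous estimates in a wider range, and Taggart
\cite{Ta} extended them to Banach couples. On the boundary line
$1/q=\sigma\theta>0$ the strong-type estimate fails in general. The weak-type
substitute is due to Lee and Seo \cite{LS} for the Schr\"odinger equation, and
to Bez, Cunanan and Lee in general.

To my knowledge, the proof in \cite{BCL} is the only one of Theorem~\ref{main}
in the literature. It has the following stages, of which (b) and (c) are quoted
from \cite[Proposition 4.1]{Ta}.
\begin{enumerate}
\item[(a)] The homogeneous estimate of Keel and Tao.
\item[(b)] Local estimates on pairs of separated time intervals. These come
from complex interpolation of the vector-valued spaces $L^p(B_\alpha)$, a
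computation with a convex hull in four exponents, and rescaling.
\item[(c)] Summation over the Whitney squares of one size, which bounds the
part of $T$ with $t-s\sim2^j$.
\item[(d)] Perturbation of $q$ in both directions, and Bourgain's summation
lemma to sum in $j$.
\end{enumerate}

\subsection*{What is new}
We replace (b), (c) and (d) by one inequality at a fixed time.

\begin{theorem}\label{pointwise}
Assume \eqref{range} and \eqref{qr}. For every $t\in\R$, $g\in D$ and simple $F$,
\[
\int_\R|\ip{V_sF(s)}{V_tg}|\,ds\lesssim\|g\|_\theta\,MF(t),
\qquad\text{where}\quad
MF(t)=\biggl(\int_\R\frac{\|F(s)\|_{\tth}^r}{|t-s|^{r/q}}\,ds\biggr)^{1/r}.
\]
\end{theorem}

\begin{proof}[Theorem~\ref{pointwise} implies Theorem~\ref{main}]
By \eqref{dualnorm}, $\|TF(t)\|_{B_\theta^*}\lesssim MF(t)$. If $q=\infty$, this
is the claim. Otherwise, let $E\subset\{MF>\lambda\}$ have finite measure. Since
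$r/q<1$,
\[
\lambda^r|E|\le\int_\R\|F(s)\|_{\tth}^r\int_E\frac{dt}{|t-s|^{r/q}}\,ds
\lesssim|E|^{1-r/q}\,\|F\|_{L^r(B_{\tth})}^r,
\]
because the inner integral is largest when $E$ is an interval centred at $s$.
Hence $\lambda|E|^{1/q}\lesssim\|F\|_{L^r(B_{\tth})}$.
\end{proof}

Thus $T$ is never decomposed in time, no exponent is perturbed, and the cutoff
$s<t$ plays no role. The condition $r<q$ just says that the kernel is locally
integrable.

We prove Theorem~\ref{pointwise} in Section~\ref{s:pointwise}. It needs a
textbook decomposition and the homogeneous estimate (a). Both are known, but we
prove them in Sections~\ref{s:dec} and~\ref{s:hom}, so that none of the
difficulty is left in a citation. We use only the inequalities of H\"older,
Minkowski and Young and, when $\tth=1$, the one-dimensional
Hardy--Littlewood--Sobolev inequality.

\subsection*{Sources of the ideas}
Lemma~\ref{dec} is a finite form of the fundamental lemma of interpolation
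theory \cite[Lemma 3.3.2]{BL}. The near--far splitting in Lemma~\ref{hom},
including the choice of cutoff, is that of \cite{Ha,HT}. Here it is applied to
arbitrary couples and to non-endpoint exponents as well, and a direct
single-scale bound replaces the absorption argument of \cite{Ha}. Interpolating
a Strichartz estimate with the dispersive estimate is the idea behind (b); see
also \cite[Lemma 2.4]{QS}. We do this at fixed $s$ and $t$, by the usual
summation of the real method \cite{LP}, and keep the factor
$|t-s|^{-\sigma}$ as a weight.

\section{Decomposing a vector}\label{s:dec}

\begin{lemma}\label{dec}
Let $0<\alpha<1$ and $\rho>1$. Every $f\in D$ is a finite sum
$f=\sum_{k\in\Z}f_k$ with $f_k\in D$ such that, for some numbers $a_k\ge0$,
\[
\|f_k\|_\beta\lesssim\rho^{k(\beta-\alpha)}a_k\quad(0\le\beta\le1),
\qquad \sum_ka_k^2\lesssim\|f\|_\alpha^2 .
\]
The constants depend only on $\alpha,\beta,\rho$.
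\end{lemma}

\begin{proof}
Assume $f\neq0$. Split $f=x_k+y_k$ so that
\[
c_k:=\rho^{k\alpha}\bigl(\|x_k\|_0+\rho^{-k}\|y_k\|_1\bigr)
\le2\rho^{k\alpha}K(\rho^{-k},f).
\]
Since $K(\cdot,f)$ is nondecreasing, $\sum c_k^2\lesssim\|f\|_\alpha^2$. Now
replace $(x_k,y_k)$ by $(f,0)$ for $k\le-N$ and by $(0,f)$ for $k\ge N$. The new
values of $c_k$ are $\rho^{k\alpha}\|f\|_0$ and $\rho^{-k(1-\alpha)}\|f\|_1$
respectively, so the bound on $\sum c_k^2$ persists if $N$ is large.

Put $f_k=x_k-x_{k+1}=y_{k+1}-y_k\in D$ and $a_k=c_k+c_{k+1}$. The sum telescopes
to $f$, and the bounds for $\beta=0,1$ are immediate. The others follow from
$\|f_k\|_\beta\lesssim\|f_k\|_0^{1-\beta}\|f_k\|_1^\beta$, which holds because
$K(\tau,f_k)\le\min\{\|f_k\|_0,\tau\|f_k\|_1\}$.
\end{proof}

Applied to each value of a simple function $F$, the lemma gives a finite sum
$F=\sum F_k$ of simple functions, with coefficients $a_k(s)$ satisfying
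$\sum_ka_k(s)^2\lesssim\|F(s)\|_\alpha^2$.

\section{The homogeneous estimate}\label{s:hom}

\begin{lemma}[Keel--Tao {\cite[Theorem 10.1]{KT}}]\label{hom}
Let $0\le\eta\le1$, $2/p=\sigma\eta\le1$ and $(\sigma,\eta)\ne(1,1)$. Then, for
simple $F$,
\[
\Bigl\|\int_\R V_sF(s)\,ds\Bigr\|_H\lesssim\|F\|_{L^{p'}(B_\eta)}.
\]
\end{lemma}

\begin{proof}
For $\eta=0$, use \eqref{E}. For $\eta=1$ we have $\sigma<1$; expand the square
and use \eqref{D} and the Hardy--Littlewood--Sobolev inequality.

Let $0<\eta<1$. Decompose $F=\sum F_k$ with $\alpha=\eta$ and
$\rho=2^{\sigma/2}$, so that
\[
\|F_k(s)\|_0\lesssim2^{-k/p}a_k(s),\qquad
\|F_k(s)\|_1\lesssim2^{k\sigma/2}\,2^{-k/p}a_k(s).
\]
Put $u_k(s)=V_sF_k(s)$ and $A_k=\|a_k\|_{L^{p'}}$. By \eqref{E} and \eqref{D},
with $L=2^{(j+k)/2}$,
\[
|\ip{u_j(s)}{u_k(t)}|\lesssim\kappa(t-s)\,a_j(s)\,a_k(t),
\qquad
\kappa(\tau)=L^{-2/p}\min\{1,(L/|\tau|)^\sigma\}.
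\]
Since $\delta:=\sigma-2/p>0$, we have $\|\kappa\|_{L^{p/2}}\lesssim1$ and
$\|\kappa\|_{L^{p/2}(|\tau|>R)}\lesssim(L/R)^\delta$. As $p\ge2$, Young's
inequality gives
$\iint w(t-s)a(s)b(t)\,ds\,dt\le\|w\|_{L^{p/2}}\|a\|_{L^{p'}}\|b\|_{L^{p'}}$
for $w,a,b\ge0$. Taking $k=j$ and integrating over $I\times I$, we obtain
\begin{equation}\label{single}
\Bigl\|\int_Iu_j(s)\,ds\Bigr\|_H\lesssim\|a_j\|_{L^{p'}(I)}
\qquad\text{for every interval }I.
\end{equation}

Now let $j\le k$, and let $R$ be the geometric mean of $L$ and $2^k$. Then
$L/R=R/2^k=2^{-(k-j)/4}$. Split $\iint\ip{u_j(s)}{u_k(t)}\,ds\,dt$ at $|t-s|=R$.
By Young's inequality, the part with $|t-s|>R$ is $O((L/R)^\delta A_jA_k)$. In
the other part, integrate first in $s$ and use \eqref{single} and \eqref{E}.
This bounds its modulus by a constant times
\begin{align*}
2^{-k/p}\int_\R\|a_j\|_{L^{p'}(t-R,t+R)}\,a_k(t)\,dt
&\le2^{-k/p}\bigl\|\mathbf 1_{[-R,R]}*a_j^{p'}\bigr\|_{L^{p/p'}}^{1/p'}A_k\\
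&\le(2R/2^k)^{1/p}A_jA_k,
\end{align*}
where we used H\"older's inequality and then Young's, with $p/p'\ge1$. Hence,
with $\varepsilon=\frac14\min\{\delta,1/p\}>0$,
\[
\Bigl\|\sum_k\int_\R u_k\Bigr\|_H^2
\lesssim\sum_{j,k}2^{-\varepsilon|j-k|}A_jA_k
\lesssim\sum_kA_k^2
\le\Bigl\|\Bigl(\sum_ka_k^2\Bigr)^{1/2}\Bigr\|_{L^{p'}}^2
\lesssim\|F\|_{L^{p'}(B_\eta)}^2 .
\]
The third step is Minkowski's inequality, valid since $p'\le2$.
\end{proof}

We need the dual form $\|U(s)h\|_{L^p_s(B_\eta^*)}\lesssim\|h\|_H$. To avoid any
separability assumption, we test only against a finite set
$S\subset D\setminus\{0\}$. For $h\in H$, uniformly in $S$,
\begin{equation}\label{homdual}
\|N_Sh\|_{L^p}\lesssim\|h\|_H,\qquad\text{where}\quad
N_Sh(s)=\max_{f\in S}\frac{|\ip{V_sf}{h}|}{\|f\|_\eta}.
\end{equation}
To see this, choose a maximiser $f(s)\in S$ measurably, apply Lemma~\ref{hom} to
$\phi(s)f(s)/\|f(s)\|_\eta$, and take the supremum over scalar simple functions
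$\phi$ with $\|\phi\|_{L^{p'}}\le1$.

\section{Proof of Theorem~\ref{pointwise}}\label{s:pointwise}

Fix $t$, and assume $F\ne0$ and $\|g\|_\theta=1$. If $\theta=1$, then
$\tth=r=1$ and the claim follows at once from \eqref{D}. For $\theta<1$, put
\[
\eta=\frac{\tth-\theta}{1-\theta},\qquad\frac2p=\sigma\eta .
\]
Condition \eqref{range} says precisely that $\eta$ satisfies the hypotheses of
Lemma~\ref{hom}. Moreover,
\begin{equation}\label{exps}
\tth-\eta=\theta(1-\eta),\qquad
1-\tth=(1-\theta)(1-\eta),\qquad
\frac1{r'}=\frac{1-\theta}{p}.
\end{equation}
If $\theta=0$, then $\eta=\tth$ and $p=r'$. The claim then follows from
H\"older's inequality, \eqref{homdual} and \eqref{E}, with $h=V_tg$ and $S$ the
set of nonzero values of $F$.

Let $0<\theta<1$. There are finite decompositions $g=\sum g_j$ and $F=\sum F_k$
with
\begin{align*}
\|g_j\|_0&\lesssim2^{-j\theta}b_j,&
\|g_j\|_1&\lesssim2^{j(1-\theta)}b_j,&
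\textstyle\sum_jb_j^2&\lesssim1,\\
\|F_k(s)\|_\eta&\lesssim2^{-k\theta}a_k(s),&
\|F_k(s)\|_1&\lesssim2^{k(1-\theta)}a_k(s),&
\textstyle\sum_ka_k(s)^2&\lesssim\|F(s)\|_{\tth}^2 .
\end{align*}
The first line is Lemma~\ref{dec} with $\alpha=\theta$ and $\rho=2$. If
$\tth<1$, the second is Lemma~\ref{dec} with $\alpha=\tth$ and
$\rho=2^{1/(1-\eta)}$, by \eqref{exps}. If $\tth=1$, then $\eta=1$, and we take
the single term $F_0=F$ with $a_0(s)=\|F(s)\|_1$.

Let $S$ be the set of nonzero values of the $F_k$, and put
\[
\psi_j=2^{j\theta}N_S(V_tg_j),\qquad\Psi=\Bigl(\sum_j\psi_j^2\Bigr)^{1/2}.
\]
By \eqref{homdual} and \eqref{E}, $\|\psi_j\|_{L^p}\lesssim b_j$. Since $p\ge2$,
it follows that $\|\Psi\|_{L^p}^2\le\sum_j\|\psi_j\|_{L^p}^2\lesssim1$.

For $s\ne t$, the definition of $\psi_j$ and the estimate \eqref{D} give
\[
|\ip{V_sF_k(s)}{V_tg_j}|\lesssim a_k(s)\,
\min\bigl\{2^{-(j+k)\theta}\psi_j(s),\ 2^{(j+k)(1-\theta)}|t-s|^{-\sigma}b_j\bigr\}.
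\]
Sum first along each line $j+k=n$, using the Cauchy--Schwarz inequality, and
then over $n$:
\begin{align*}
|\ip{V_sF(s)}{V_tg}|
&\lesssim\|F(s)\|_{\tth}\sum_{n\in\Z}
\min\bigl\{2^{-n\theta}\Psi(s),\ 2^{n(1-\theta)}|t-s|^{-\sigma}\bigr\}\\
&\lesssim\Psi(s)^{1-\theta}\,|t-s|^{-\sigma\theta}\,\|F(s)\|_{\tth}.
\end{align*}
The last sum consists of two geometric series, which meet where
$2^n\approx\Psi(s)|t-s|^\sigma$. Finally, $\sigma\theta=1/q$, and
$\|\Psi^{1-\theta}\|_{L^{r'}}=\|\Psi\|_{L^p}^{1-\theta}\lesssim1$ by
\eqref{exps}. H\"older's inequality in $s$ now gives Theorem~\ref{pointwise},
and with it Theorem~\ref{main}. \qed

\begin{remark}
The same inequality gives the strong-type estimates off the critical line.
Assume \eqref{range} and \eqref{qr}, let $r<q<m<\infty$, and define $\ell$ by
$\frac1\ell-\frac1m=\frac1r-\frac1q$. Then $r<\ell<m$, so convolution with
$|t|^{-r/q}$ maps $L^{\ell/r}$ to $L^{m/r}$ by the Hardy--Littlewood--Sobolev
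inequality. Theorem~\ref{pointwise} therefore yields
\[
\|TF\|_{L^m(B_\theta^*)}\lesssim\|MF\|_{L^m}\lesssim\|F\|_{L^\ell(B_{\tth})}.
\]
This is Taggart's form \cite[Theorem 1.4(i)]{Ta} of the Foschi--Vilela
estimates for $0<\theta\le\tth$. Those with $\theta>\tth$ follow by duality,
since Theorem~\ref{pointwise} also controls the integral over $s>t$.
\end{remark}

\end{document}
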